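# Optimal evaluations of the Ito–Witte extensions of the Askey–Wilson integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Witte evaluated a $2N$-parameter extension $I_N$ of the Askey–Wilson integral as a sum of $N-1$ Jackson integrals of type $BC_1$. We lower $N-1$ to $\lfloor N/2\rfloor$ and prove that this is optimal. We also evaluate $I_N$ as a single Jackson integral of type $BC_{N-2}$, using a transformation valid in every rank. Finally, we solve the problem with which their paper ends: we determine its connection coefficients explicitly, and show that they are not products of theta functions for any $N\ge3$.

## 1. Background

Let $0<|q|<1$ and fix $\log q$. Write $(x)_\nu=(x;q)_\nu$, $\theta(x;q)=(x;q)_\infty(q/x;q)_\infty$ and $\theta(x)=\theta(x;q)$. A sign $\pm$ in an argument means the product over both signs. Throughout,
$$N\ge2,\qquad d=N-2,\qquad z=e^t,\qquad a_j=e^{\alpha_j},\qquad A=a_1\cdots a_{2N}.$$
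"Generic" means outside a proper analytic subset.

Put $G(t)=e^{Nt/2}\theta(e^{-Nt};q^{N/2})$. For $|a_j|<1$, the integral of Ito and Witte [IW] is
$$
I_N(a)=\int_C\frac{z-z^{-1}}{z^{N/2}-z^{-N/2}}\,
\frac{(z^{\pm N};q^{N/2})_\infty}{\prod_{j=1}^{2N}(a_jz^{\pm})_\infty}\frac{dz}{2\pi\mathrm i z}
=\int_C\frac{(z^{-1}-z)\,G(t)}{\prod_{j}(a_jz^{\pm})_\infty}\frac{dz}{2\pi \mathrm i z}.
$$
For even $N$, the contour $C$ is the unit circle $\mathbb T$. For odd $N$, it runs from $\infty e^{-\pi\mathrm i}$ around $\mathbb T$ to $\infty e^{\pi\mathrm i}$. In that case the integral is taken with $0<q<1$, $|\operatorname{Im}\alpha_j|<\pi$ and $|A|>q^{N-1}$. The case $N=2$ is the Askey–Wilson integral.

The regularised Jackson integral of type $BC_1$ is the normalised very-well-poised ${}_{2N+2}\psi_{2N+2}$ series
$$
\mathcal J(z;a)=\sum_{\nu\in\mathbb Z}q^{d\nu^2}z^{2d\nu}\,
\frac{\prod_j(qa_j^{-1}w^{\pm})_\infty}{(qw^{\pm2})_\infty}\bigg|_{w=q^\nu z},
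\qquad |A|>|q|^{N-1}.\tag{1}
$$

**The best previous result.** Ito and Witte proved that $I_N$ satisfies a linear $q$-difference equation of order $N-1$ in $a_1$ [IW, Theorem 3.1]. For $|A|>|q|^{N-1}$ they obtained the evaluation [IW, Propositions 4.2 and A.1]
$$
I_N(a)=\sum_{i=1}^{N-1}\frac{R(a_i,a_N,\dots,a_{2N})}{(q)_\infty^2\prod_{j\le N-1,\,j\ne i}\theta(a_ja_i^{\pm})}\,\mathcal J(a_i;a).\tag{2}
$$
Here, with $x_i=e^{t_i}$,
$$
R(x_1,\dots,x_{N+2})=\sum_{l=1}^{N+2}\frac{x_l^{-1}G(t_l)}{\prod_{i\ne l}\theta(x_ix_l^{\pm})}
=:\frac{f(x)}{\prod_{i<l}\theta(x_ix_l)}.\tag{3}
$$
For $N=2$ they showed that $f=2\theta(x_1x_2x_3x_4)$ [IW, Lemma 4.3]. For $N\ge 3$ they asked whether the coefficients in (2) are theta products, and posed the problem of determining $f$ explicitly.

Ito and Noumi later extended the Sears–Slater transformation behind (2), and related determinant formulas, to type $BC_n$ [IN1, IN2]. In rank one their expansion still has $N-1$ terms. I know of no earlier shortening of (2) and no earlier answer to the two questions.

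## 2. New results

Define
$$
\sigma(t)=e^{-t/2}\theta(e^t),\quad \tau(t)=\theta(q^{1/2}e^t),\quad s=\sigma/\tau,\quad y(z)=s(t)^2,\quad g=G/\tau^{2N}.
$$

### 2.1 The optimal number of terms

With $y_k=y(a_k)$, put
$$
\Lambda(a)=\frac{\tau(0)^{4N-2}}{(q)_\infty^2\prod_j a_j\theta(q^{1/2}a_j)^2},\qquad
\mu[p]=\sum_{k=1}^{2N}\frac{g(\alpha_k)\,p(y_k)}{\prod_{j\ne k}(y_j-y_k)}\quad(p\in\mathbb C[Y]),
$$
and let $\mu_m=\mu[Y^m]$. Formula (2) continues $I_N$ meromorphically in $\alpha$ to the whole region $|A|>|q|^{N-1}$.

To count terms we must say which coefficients are allowed. As usual for connection formulas, they must be constant under $q$-shifts, apart from a common normalisation. Thus a **$k$-term formula at $a$** consists of $c_1,\dots,c_k\in\mathbb C$ and $z_1,\dots,z_k\in\mathbb C^*$ such that
$$
I_N(a')=\Lambda(a')\sum_{i=1}^kc_i\,\mathcal J(z_i;a')
\quad\text{for all }\alpha'\in\alpha-\mathbb Z_{\ge0}^{2N}\log q.\tag{4}
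$$
Formula (2) is an $(N-1)$-term formula in this sense (see Section 6).

**Theorem 1.** Let $r=\lfloor N/2\rfloor$, and let $a$ be generic with $|A|>|q|^{N-1}$.

**(a)** The polynomial
$$
Q(Y)=\det\begin{pmatrix}\mu_0&\mu_1&\cdots&\mu_r\\ \vdots&&&\vdots\\ \mu_{r-1}&\mu_r&\cdots&\mu_{2r-1}\\ 1&Y&\cdots&Y^r\end{pmatrix}
$$
has $r$ distinct roots $\eta_i$. Choose $z_i$ with $y(z_i)=\eta_i$. Then
$$
I_N(a)=\Lambda(a)\sum_{i=1}^{\lfloor N/2\rfloor}\mu\!\left[\frac{Q(Y)}{(Y-\eta_i)Q'(\eta_i)}\right]\frac{\mathcal J(z_i;a)}{\theta(q^{1/2}z_i)^{2N-4}},
$$
and this is an $r$-term formula.

**(b)** There is no formula with fewer than $r$ terms. For odd $N$, the points of an $r$-term formula are unique up to order and the substitutions $z\mapsto q^\nu z^{\pm1}$.

**(c)** In contrast, the order $N-1$ of the $q$-difference equation cannot be lowered. The functions $I_N(q^la_1,a_2,\dots,a_{2N})$, $0\le l\le N-2$, are linearly independent over $\mathbb C(a_1,\dots,a_{2N})$.

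For example, $I_3$ is a single ${}_8\psi_8$:
$$I_3(a)=\Lambda(a)\,\mu_0\,\frac{\mathcal J(z;a)}{\theta(q^{1/2}z)^2},\qquad\text{where } y(z)=\mu_1/\mu_0.$$

### 2.2 A one-term evaluation

If a multiple series is allowed, one term suffices. For $n\ge1$, $m\ge0$ and $N=n+m+1$, define the Jackson integral of type $BC_m$
$$
S_{n,m}(u)=\sum_{\nu\in\mathbb Z^m}\frac1{\prod_{k<l}(qw_k^{\pm}w_l^{\pm})_\infty}
\prod_{k=1}^m q^{n\nu_k^2}u_k^{2n\nu_k}\frac{\prod_{j=1}^{2N}(q^{1/2}a_jw_k^{\pm})_\infty}{(qw_k^{\pm2})_\infty},
\qquad w_k=q^{\nu_k}u_k,
$$
with $S_{n,0}=1$. Let $\omega(z)=(z^{\pm2})_\infty/\prod_{j=1}^{2N}(a_jz^\pm)_\infty$.

**Theorem 2.** Let $|a_j|<1$ and $|A|<|q|^m$. Then $S_{n,m}$ converges, its singularities in $u\in(\mathbb C^*)^m$ are removable, and
$$
\int_{\mathbb T^n}\prod_{i<l}(z_i^\pm z_l^\pm)_\infty\prod_{i,k}(q^{1/2}z_i^\pm u_k^\pm)_\infty\prod_{i=1}^n\frac{\omega(z_i)\,dz_i}{2\pi\mathrm i z_i}
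=\frac{2^nn!\,(q^{-m}A)_\infty}{(q)_\infty^{n+m}\prod_{i<j}(a_ia_j)_\infty}\,S_{n,m}(u).\tag{5}
$$

The case $m=0$ is Gustafson's integral [G, Theorem 7.1], which the proof uses. The case $n=m=1$ represents a ${}_8\psi_8$ as an integral; compare Rahman [Rah]. The shape of (5) was suggested by the symplectic boundary dualities that Okazaki and Smith [OS], following [DGP], proposed on physical grounds and tested by series expansion. I know of no earlier proof for general $n,m$.

Put $h=\lfloor (N-1)/2\rfloor$, $\zeta=e^{2\pi\mathrm i/N}$, and
$$
b=(b_1,\dots,b_{2h})=(\zeta,\dots,\zeta^h,\,q^{1/2}\zeta,\dots,q^{1/2}\zeta^h),\qquad b_j=e^{\beta_j},\qquad \gamma_N=\prod_{j=1}^h(-q^{1/2}\zeta^j).
$$

**Corollary 3.** For $|a_j|<1$ and $|A|<|q|^{N-2}$,
$$
I_N(a)=\frac{2c\,(q^{2-N}A)_\infty}{(q)_\infty^{N-1}\prod_{i<j}(a_ia_j)_\infty}\;S_{1,N-2}(u).\tag{6}
$$

- For even $N$, this holds with $c=\mathrm i^{\,N/2-1}$ and $u=q^{-1/2}b$.
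- For odd $N$ and generic $a$, it holds with $c,u$ defined by factoring the explicit theta function (19) as $H(z)=c\prod_{k=1}^{N-2}(q^{1/2}u_k^\pm z^\pm)_\infty$. Where the integral diverges, (6) gives its meromorphic continuation.

For $N=2$, formula (6) is exactly the Askey–Wilson evaluation. For every $N$, it covers the range $|A|\le|q|^{N-1}$ excluded from (2).

### 2.3 The problem of Ito and Witte

**Theorem 4.** Let $X=x_1\cdots x_{N+2}$.

**(a)** For even $N$, with $B_\epsilon=\prod_jb_j^{\epsilon_j}$,
$$
f(x)=2\gamma_N\sum_{\epsilon\in\{1,-1\}^{N-2}}
\frac{\theta(X/B_\epsilon)\prod_{i=1}^{N+2}\prod_{j=1}^{N-2}\theta(x_ib_j^{\epsilon_j})}
{B_\epsilon\prod_{j\le k}\theta(b_j^{\epsilon_j}b_k^{\epsilon_k})}.
$$
Every summand is symmetric and holomorphic in $x$.

**(b)** For odd $N$, with $s_i=s(t_i)$ and $v_j=s(\beta_j)$,
$$
f=\frac{\gamma_N\,\tau(0)^4\prod_j\tau(\beta_j)^2}{X\prod_i\tau(t_i)^2}\,
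\prod_{i<l}\frac{\theta(x_ix_l)}{s_i+s_l}
\sum_{\epsilon\in\{1,-1\}^{N-1}}\frac{\prod_{i=1}^{N+2}\prod_{j=1}^{N-1}(s_i+\epsilon_jv_j)}{\prod_{j\le k}(\epsilon_jv_j+\epsilon_kv_k)}.
$$

**(c)** For $N\ge3$, neither $f$ nor any coefficient in (2) is a theta product. Here a *theta product* is a nowhere vanishing entire function of the logarithmic variables, times finitely many factors $\theta(e^{L};q')$ or their reciprocals. The affine-linear forms $L$ and the bases $q'$ are arbitrary.

The distinction between the parities is necessary. For odd $N$, the shift $t_1\mapsto t_1+2\pi\mathrm i$ changes the sign of only the first term of (3). The residues that cancel on $t_1=t_2$ therefore add on $t_1=t_2+2\pi\mathrm i$. So the holomorphy of $f$ on $(\mathbb C^*)^{N+2}$ stated in [IW, Lemma A.1] holds only for even $N$.

## 3. Theta function preliminaries

Let $V_k$ be the space of holomorphic functions $K$ on $\mathbb C^*$ with
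$$K(1/z)=K(z),\qquad K(qz)=(qz^2)^{-k}K(z).$$
The function $\sigma$ is odd and $\tau$ is even. Both are multiplied by $-q^{-1/2}e^{-t}$ under $t\mapsto t+\log q$. Hence $\sigma^2,\tau^2\in V_1$, and $y$ is an even elliptic function of order two on $\mathbb C^*/q^{\mathbb Z}$, with its pole at $q^{1/2}$. Every even elliptic function is rational in $y$, so
$$V_k=\{\tau^{2k}p(y):\deg p\le k\}.\tag{7}$$

Put $\xi(z)=z+z^{-1}$ and $[x,z]=x^{-1}\theta(xz^\pm)$. For $x=e^{t'}$,
$$
[x,z]=\sigma(t'\pm t)=(\xi(x)-\xi(z))\,(qx^\pm z^\pm)_\infty
=\frac{\tau(t')^2\tau(t)^2}{\tau(0)^2}\,(y(x)-y(z)).\tag{8}
$$
The last equality holds because both sides lie in the one-dimensional space $\bigwedge^2V_1$ and agree at $z=1$. By (7) and (8), every element of $V_k$ is a constant times a product of $k$ factors $[x,z]$.

Let $D(z)=\sigma(2t)=(z^{-1}-z)(qz^{\pm2})_\infty$. We shall use the following fact.

**(D)** *If $F$ is holomorphic on $\mathbb C^*$, $F(1/z)=-F(z)$ and $F(qz)=(qz^2)^{-k}F(z)$, then $F/D\in V_{k-2}$.*

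Indeed, the two relations force $F$ to vanish at $1,-1,q^{1/2},-q^{1/2}$ and their $q$-translates. These points are the zeros of $D$, and they are simple.

Finally, $G$ factors as
$$
G(t)=-\gamma_N\prod_{j=1}^{2h}[b_j,z]\times
\begin{cases}\sigma(2t),&N\text{ even},\\ \sigma(t)\tau(t),&N\text{ odd}.\end{cases}\tag{9}
$$
To see this, write
$$G=(z^{N/2}-z^{-N/2})\prod_{j\bmod N}(q^{1/2}\zeta^jz^\pm)_\infty(q\zeta^jz^\pm)_\infty .$$
The first factor is $\prod_{j=1}^h(\xi(z)-\xi(\zeta^j))$ times $z-z^{-1}$ for even $N$, or times $z^{1/2}-z^{-1/2}$ for odd $N$. By (8), the indices $j$ and $-j$ with $1\le j\le h$ together contribute $-q^{1/2}\zeta^j[\zeta^j,z][q^{1/2}\zeta^j,z]$. The remaining factors give $-\sigma(2t)$ or $-\sigma(t)\tau(t)$, respectively.

In particular, $G$ is odd, has a simple zero at $t=0$, and satisfies $G(t+\log q)=(qz^2)^{-N}G(t)$.

## 4. Proof of Theorem 2

For $0\le l\le d$, define
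$$
P_l(u)=P_l(u;a)=\sum_{\nu\in\mathbb Z}q^{d\nu^2}u^{2d\nu}\,\xi(w)^l\,\frac{\prod_j(q^{1/2}a_jw^\pm)_\infty}{(qw^{\pm2})_\infty}\bigg|_{w=q^\nu u}.
$$
Since $D(q^\nu u)=(q^{\nu^2}u^{2\nu})^{-2}D(u)$,
$$
D(u)P_l(u)=\sum_{\nu\in\mathbb Z} q^{N\nu^2}u^{2N\nu}(w^{-1}-w)\,\xi(w)^l\prod_j(q^{1/2}a_jw^\pm)_\infty.\tag{10}
$$
For $\nu\ge0$ we have
$$
(q^{1/2-\nu}a_j/u)_\infty=(-u)^{-\nu}q^{-\nu^2/2}\,(q^{1/2}a_j/u)_\infty\prod_{k=0}^{\nu-1}(a_j-q^{k+1/2}u).\tag{11}
$$
Negative $\nu$ are handled by the symmetry $(\nu,u)\mapsto(-\nu,1/u)$. It follows that on a polydisc $|a_j|\le \varrho_j$, the $\nu$-th term of (10) is
$$O\big((\varrho_1\cdots \varrho_{2N}|q|^{-l-1})^{|\nu|}\big),$$
locally uniformly in $u$. So $P_l$ is holomorphic in $a$ for $|A|<|q|^{l+1}$. Reindexing the sum (10) shows that it satisfies the hypotheses of (D) with $k=N$. Hence $P_l\in V_d$.

The key step is the following triangularity relation. Its method, termwise integration of a bilateral series over $\mathbb T$, is known for the Askey–Wilson integral; see for example [WWY].

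**Lemma 5.** Let $|a_j|<1$ and $|A|<|q|^{N-1}$. For $k,l\ge0$ with $k+l\le d$,
$$
\int_{\mathbb T}\xi(z)^k\,z^dP_l(q^{1/2}z)\,\frac{\omega(z)\,dz}{2\pi\mathrm i z}
=\delta_{k+l,d}\;\frac{2q^{-l/2}}{1-Aq^{-l-1}}.
$$
In particular, $P_0,\dots,P_d$ is a basis of $V_d$.

*Proof.* By continuity we may assume all $a_j\neq0$. We have $(z^{\pm2})_\infty/D(q^{1/2}z)=q^{1/2}z(1-z^2)$. Hence (10) and (11) give
$$\omega(z)z^dP_l(q^{1/2}z)=\sum_{\nu\in\mathbb Z}T_\nu(z),$$
where for $\nu\ge0$
$$
T_\nu(z)=(A/q)^\nu z^d(1-z^2)(1-q^{2\nu+1}z^2)\,\xi(q^{\nu+1/2}z)^l\prod_j\frac{(qz/a_j)_\nu}{(a_jz)_{\nu+1}}.
$$
Moreover $T_{-\nu-1}(z)=T_\nu(1/z)$. Indeed, in the defining series of $z^dP_l(q^{1/2}z)$, the substitution $(\nu,z)\mapsto(-\nu-1,1/z)$ inverts $w=q^{\nu+1/2}z$ and fixes the prefactor $q^{d\nu(\nu+1)}z^{d(2\nu+1)}$.

The series converges uniformly on $\mathbb T$. For $\nu\ge0$ and $k+l\le d$, the function $\xi^kT_\nu$ is holomorphic on $|z|\le1$. Its value at $0$ is $\delta_{k+l,d}\,q^{-l/2}(Aq^{-l-1})^\nu$. Summing over $\nu\geq0$ and doubling proves the formula.

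The matrix of these integrals for $0\le k,l\le d$ is therefore anti-triangular and nonsingular. So the $P_l$ are linearly independent, and $\dim V_d=d+1$. ∎

We now use a determinant argument, in the spirit of [Rai, RS]. For any list of variables put
$$\Delta(x)=\prod_{i<l}(\xi(x_l)-\xi(x_i))=\det\big(\xi(x_i)^{l-1}\big),\qquad E(x)=\prod_{i<l}[x_l,x_i].$$
By (8),
$$
\prod_{i<l}(x_i^\pm x_l^\pm)_\infty=\Delta(x)E(x),\qquad \prod_{i<l}(qx_i^\pm x_l^\pm)_\infty=\frac{E(x)}{\Delta(x)}.\tag{12}
$$
For $w_k=q^{\nu_k}u_k$ we have $E(w)=E(u)\prod_k(q^{\nu_k^2}u_k^{2\nu_k})^{1-m}$. Since $n+m-1=d$, it follows that
$$
S_{n,m}(u)=\frac{\det\big(P_{l-1}(u_k)\big)_{k,l=1}^m}{E(u)}.\tag{13}
$$
This proves convergence for $|A|<|q|^m$. By (7), (8) and antisymmetry of the determinant, the quotient is holomorphic in $u$.

Assume for now that $|A|<|q|^{N-1}$. Since $\bigwedge^{d+1}V_d$ is one-dimensional, there is a constant $\Gamma$, depending only on $N,a,q$, such that
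$$
\det\big(P_{l-1}(x_k)\big)_{k,l=1}^{N-1}=\Gamma\,E(x).\tag{14}
$$
Take $x=(u_1,\dots,u_m,q^{1/2}z_1,\dots,q^{1/2}z_n)$. The identities
$$z\,[q^{1/2}z,u]=q^{-1/2}(q^{1/2}z^\pm u^\pm)_\infty,\qquad zz'\,[q^{1/2}z,q^{1/2}z']=-q^{-1/2}[z,z']$$
give
$$
E(x)\prod_iz_i^d=\chi\,E(u)E(z)\prod_{i,k}(q^{1/2}z_i^\pm u_k^\pm)_\infty,\qquad
\chi=(-1)^{\binom n2}q^{-\frac12\left(nm+\binom n2\right)}.
$$

Multiply (14) by $\Delta(z)\prod_iz_i^d\,\omega(z_i)\,dz_i/(2\pi\mathrm i z_i)$ and integrate over $\mathbb T^n$. By (12), the right side becomes $\Gamma\chi E(u)\,\mathcal I_{n,m}$, where $\mathcal I_{n,m}$ denotes the left side of (5).

On the left, expand $\Delta(z)$ and integrate row by row. The result is $n!$ times a determinant with columns indexed by $l=0,\dots,d$. Its first $m$ rows are $(P_l(u_k))_l$. Its last $n$ rows are the integrals of Lemma 5 for $k=0,\dots,n-1$.

By that lemma, the lower left $n\times m$ block vanishes. The lower right block is anti-triangular, with determinant
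$$
(-1)^{\binom n2}\prod_{l=m}^{d}\frac{2q^{-l/2}}{1-Aq^{-l-1}}=2^n\chi\,\frac{(q^{-m}A)_\infty}{(q^{1-N}A)_\infty}.
$$
Using (13) for the upper left block, we obtain
$$
\Gamma\,\mathcal I_{n,m}=2^nn!\,\frac{(q^{-m}A)_\infty}{(q^{1-N}A)_\infty}\,S_{n,m}(u).\tag{15}
$$

This holds with the same $\Gamma$ for every splitting $n+m=N-1$. Gustafson's integral [G, Theorem 7.1] states that
$$\mathcal I_{N-1,0}=\frac{2^{N-1}(N-1)!\,(A)_\infty}{(q)_\infty^{N-1}\prod_{i<j}(a_ia_j)_\infty}.$$
Hence $\Gamma=(q)_\infty^{N-1}\prod_{i<j}(a_ia_j)_\infty/(q^{1-N}A)_\infty\neq0$. Substituting this in (15) gives (5) for $|A|<|q|^{N-1}$.

Both sides of (5) are holomorphic on the connected domain $|a_j|<1$, $|A|<|q|^m$. So (5) holds throughout that domain. ∎

## 5. Residues and the proof of Corollary 3

Put $\tilde a_j=q^{1/2}/a_j$. Then $\mathcal J(z;a)=P_0(z;\tilde a)$, so $\mathcal J(\cdot\,;a)\in V_d$. By (7) we may write
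$$\mathcal J(\cdot\,;a)=\tau^{2d}p_a(y),\qquad \deg p_a\le d.$$
For $F=G$, the next lemma is a rewriting of [IW, Proposition 4.1]. We also need a second case, so we include the proof.

**Lemma 6.** Let $a$ be generic with $|a_j|<1$ and $|A|>|q|^{N-1}$. Take either $F=G$ with contour $C$, or $F=-DH$ with $H\in V_d$ and contour $\mathbb T$. Regard $F$ as a function of $t$. Then
$$
\int\frac{(z^{-1}-z)F(t)}{\prod_j(a_jz^\pm)_\infty}\frac{dz}{2\pi\mathrm i z}
=\Lambda(a)\sum_{k=1}^{2N}\frac{F(\alpha_k)}{\tau(\alpha_k)^{2N}}\,\frac{p_a(y_k)}{\prod_{j\ne k}(y_j-y_k)}.\tag{16}
$$

*Proof.* Write the integrand as
$$
\Phi=\Pi(z)\,\frac{\prod_j(qa_j^{-1}z^\pm)_\infty}{(qz^{\pm2})_\infty},\qquad
\Pi=\frac{FD}{\prod_j\theta(a_jz^\pm)}.
$$
Then $\Pi(qz)=(qz^2)^d\,\Pi(z)$, and $\Phi$ is even in $t$. When $F=G$ and $N$ is odd, the substitution $t\mapsto-t$ therefore replaces $C$ by the positively oriented boundary of the unit disc slit along $[-1,0]$.

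The ratio $\Phi(qz)/\Phi(z)$ is rational in $z$ and tends to $q^{N-1}/A$ as $z\to0$. So the integrals over a sequence of pole-free circles $|z|=|q|^\nu\varepsilon_0$ tend to zero. In all cases the integral is thus the sum of the residues at $z=q^\nu a_k$, $\nu\ge0$.

The residue of $\Pi\,dz/z$ at $a_k$ is
$$\frac{F(\alpha_k)}{(q)_\infty^2\,A\prod_{j\ne k}[a_j,a_k]}.$$
By quasi-periodicity, the residue of $\Phi\,dz/z$ at $q^\nu a_k$ is this number times the $\nu$-th term of (1) at $z=a_k$. The terms with $\nu<0$ vanish, so these terms sum to $\mathcal J(a_k;a)$. The last expression in (8) now gives (16). ∎

Define a linear functional $\ell_\alpha$ on $V_d$ by $\ell_\alpha(\tau^{2d}p(y))=\mu[p]$. The case $F=G$ of (16) reads
$$I_N(a)=\Lambda(a)\,\ell_\alpha\big(\mathcal J(\cdot\,;a)\big).\tag{17}$$
When $F=-DH$, the integrand in (16) equals $\omega(z)H(z)$.

*Proof of Corollary 3.* By Theorem 2 with $n=1$, it suffices to show that
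$$
I_N(a)=\int_{\mathbb T}H(z)\,\frac{\omega(z)\,dz}{2\pi\mathrm i z},\qquad H(z)=c\prod_{k=1}^{N-2}(q^{1/2}u_k^\pm z^\pm)_\infty.\tag{18}
$$

For even $N$, the factorisation (9) gives (18) directly with
$$H=\gamma_N\prod_j[b_j,z]=\prod_{j=1}^h(-\zeta^{-j})\cdot\prod_{j=1}^{2h}\theta(b_jz^\pm).$$
The constant equals $\mathrm i^h$, because $h(h+1)/2=hN/4$. Also $\theta(b_jz^\pm)=(q^{1/2}u_j^\pm z^\pm)_\infty$ for $u_j=q^{-1/2}b_j$.

For odd $N$, put $\alpha_0=\alpha_1+\dots+\alpha_{2N}$ and define
$$
\widehat G(t)=\sum_{k=1}^{2N}G(\alpha_k)\frac{\sigma(t-\alpha_k+\alpha_0)}{\sigma(\alpha_0)}\prod_{\substack{1\le j\le 2N\\ j\ne k}}\frac{\sigma(t-\alpha_j)}{\sigma(\alpha_k-\alpha_j)},\qquad
H(z)=\frac{\widehat G(-t)-\widehat G(t)}{2\sigma(2t)}.\tag{19}
$$
Each summand of $\widehat G$ is a constant times a product of $2N$ translates of $\sigma$ whose shifts sum to zero. So $\widehat G$ has period $2\pi\mathrm i$ and is multiplied by $(qz^2)^{-N}$ under $z\mapsto qz$. Its even part $G^+$ lies in $V_N$. Its odd part is $-DH$, and $H\in V_d$ by (D).

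Since $\widehat G(\alpha_k)=G(\alpha_k)$, we may replace $G$ by $G^+-DH$ on the right side of (16). The contribution of $G^+$ is a divided difference, on $2N$ nodes, of a polynomial of degree at most $N+d=2N-2$. It therefore vanishes.

Lemma 6 with $F=-DH$ now gives (18) for $|A|>q^{N-1}$. By (19), the integral in (18) is meromorphic in $\alpha$ throughout $|a_j|<1$. So it is the continuation of $I_N$. ∎

## 6. Proof of Theorem 1

**Step 1: a basis of $V_d$.** *If all $|a_j|\ge1$, then the functions $\mathcal J(\cdot\,;q^la_1,a_2,\dots,a_{2N})$, $0\le l\le d$, form a basis of $V_d$.*

Indeed, Lemma 5 applies to the parameters $\tilde a$. Replacing $a_1$ by $q^la_1$ multiplies the summand of (1) by $(q^{1/2-l}\tilde a_1w^\pm)_l$. This is a polynomial of exact degree $l$ in $\xi(w)$. So our functions are related to the basis $P_l(\cdot\,;\tilde a)$ by an invertible triangular matrix.

**Step 2: reduction to quadrature.** As functions of $t$, both $g$ and $y$ have period $\log q$. Hence $\ell_{\alpha'}=\ell_\alpha$ for all $\alpha'$ in (4). By Step 1, the corresponding functions $\mathcal J(\cdot\,;a')$ span $V_d$. By (17), condition (4) is therefore equivalent to
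$$
\ell_\alpha(K)=\sum_{i=1}^kc_iK(z_i)\qquad\text{for all }K\in V_d.\tag{20}
$$
Lagrange interpolation at $a_1,\dots,a_{N-1}$ gives one solution of (20), and this is how (2) arises. We use Gaussian quadrature instead.

**Step 3: nondegeneracy.** We claim that, for generic $\alpha$, the Hankel matrix $(\mu_{i+j})_{0\le i,j<r}$ is nonsingular and $Q$ has simple roots. The $\mu_m$ are meromorphic on $\mathbb C^{2N}$, so it suffices to find one such $\alpha$.

Near $t=0$ we have $y=\kappa_1t^2+O(t^4)$ and $g=\kappa_2t+O(t^3)$, with $\kappa_1\kappa_2\neq0$. Take distinct positive numbers $\lambda_j$, put $\alpha_j=\varepsilon\lambda_j$, and let $\varepsilon\to0$. Then
$$
\mu_m=\kappa_2\varepsilon\,(\kappa_1\varepsilon^2)^{m-2N+1}\big(\mu_m^0+o(1)\big),\qquad
\mu_m^0=\sum_k\frac{\lambda_k^{2m+1}}{\prod_{j\ne k}(\lambda_j^2-\lambda_k^2)}.\tag{21}
$$
For $0\le m\le2N-2$, summing residues in the upper half-plane gives
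$$
\mu_m^0=-\frac1\pi\int_{-\infty}^\infty(-x^2)^m\,\frac{x^2\,dx}{\prod_j(x^2+\lambda_j^2)}.\tag{22}
$$
Since $2r\le 2N-2$, the numbers $-\mu_0^0,\dots,-\mu_{2r}^0$ are moments of a positive measure on $(-\infty,0]$ with infinite support. Its Hankel matrix is positive definite, and its orthogonal polynomial of degree $r$ has simple zeros.

Nonsingularity and simplicity of the zeros are open conditions. They are also unchanged by rescalings $\mu_m\mapsto c\lambda^m\mu_m$ with $c\lambda\ne0$. This proves the claim.

**Step 4: proof of (a).** By its definition, $\mu[Y^jQ]=0$ for $0\le j<r$. Given $p$ of degree at most $2r-1$, write $p=Qp_1+p_2$ with $\deg p_1,\deg p_2<r$. Interpolating $p_2$ at the roots of $Q$ gives
$$
\mu[p]=\mu[p_2]=\sum_{i=1}^r\mu\!\left[\frac{Q(Y)}{(Y-\eta_i)Q'(\eta_i)}\right]p(\eta_i).
$$
Since $d\le2r-1$, this is (20) with the stated points and coefficients.

**Step 5: proof of (b).** Suppose (20) holds with $k$ terms. Since $2r-2\le d$, we can define a bilinear form on $V_{r-1}$ by
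$$(K_1,K_2)\mapsto\ell_\alpha\big(\tau^{2(d-2r+2)}K_1K_2\big).$$
By (20), its rank is at most $k$. In the basis $\tau^{2r-2}y^i$, its matrix is the nonsingular Hankel matrix of Step 3. Hence $k\ge r$.

Now let $N$ be odd and $k=r$, so that $d=2r-1$. Write $K_0(z)=\prod_i[z_i,z]=\tau^{2r}p_0(y)$. By (20), $\ell_\alpha$ vanishes on $K_0V_{r-1}$. Thus $\mu[Y^jp_0]=0$ for $0\le j<r$.

These $r$ linear conditions on $p_0$ are independent, so $p_0$ is a nonzero multiple of $Q$. This determines the values $y(z_i)$, and hence the $z_i$ up to the stated substitutions.

**Step 6: proof of (c).** Suppose there is a linear relation with rational coefficients. The ratio $\Lambda(q^la_1,a_2,\dots)/\Lambda(a)$ is a monomial in $a_1$. By (17), after clearing denominators, the relation becomes
$$
\ell_\alpha(K_{\tilde a})=0,\qquad K_{\tilde a}=\sum_{l=0}^d c_l(\tilde a)\,\mathcal J(\cdot\,;q^la_1,a_2,\dots,a_{2N}),
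$$
with polynomials $c_l$. By Step 1 and the convergence estimate in Section 4, the map $x\mapsto K_x\in V_d$ is holomorphic on a polydisc about $0\in\mathbb C^{2N}$.

Fix a generic $\alpha$. Since $\ell_\alpha$ is invariant under shifts by $\log q$, the holomorphic function $x\mapsto\ell_\alpha(K_x)$ vanishes at $x=(q^{\nu_j}\tilde a_j)_j$ whenever all the integers $\nu_j$ are large. Applying the identity theorem in one variable at a time, it vanishes identically.

So, for each fixed $x$, we have $\ell_\alpha(K_x)=0$ for generic $\alpha$. By (21) and (22), the functions $\mu_0,\dots,\mu_d$ of $\alpha$ have distinct orders in $\varepsilon$. They are therefore linearly independent over $\mathbb C$, and hence $K_x=0$. Step 1 now shows that every $c_l$ is zero. ∎

## 7. Proof of Theorem 4

We first prove an identity with free parameters $\beta_j$. Similar sums over signs occur in [Rai].

**Lemma 7.** Let $m\ge0$ and $n=m+4$. As meromorphic functions of $t_1,\dots,t_n,\beta_1,\dots,\beta_m$,
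$$
\sum_{l=1}^n\frac{\sigma(2t_l)\prod_{j}\sigma(\beta_j\pm t_l)}{\prod_{i\ne l}\sigma(t_i\pm t_l)}
=\frac{-2}{\prod_{i<l}\sigma(t_i+t_l)}\sum_{\epsilon\in\{1,-1\}^m}
\frac{\sigma\big(\sum_it_i-\sum_j\epsilon_j\beta_j\big)\prod_{i,j}\sigma(t_i+\epsilon_j\beta_j)}{\prod_{j\le k}\sigma(\epsilon_j\beta_j+\epsilon_k\beta_k)}.\tag{23}
$$

*Proof.* For $m=0$, this is [IW, Lemma 4.3] in additive notation:
$$\sum_{l=1}^4\frac{\theta(x_l^{-2})}{\prod_{i\ne l}\theta(x_ix_l^\pm)}=\frac{2\theta(x_1x_2x_3x_4)}{\prod_{i<l}\theta(x_ix_l)}.$$

Let $m\ge1$, and proceed by induction. Regard both sides as functions of $\beta=\beta_m$, with the other variables generic. The left side lies in $V_1$ as a function of $e^\beta$. We show that the right side does too.

The right side is even in $\beta$. Up to a constant, a summand with $\epsilon_m=1$ has $n+1$ factors $\sigma(\beta+c)$ in its numerator. Its denominator has $m-1$ such factors, together with $\sigma(2\beta)$. In both numerator and denominator the shifts $c$ sum to $\sum_{j<m}\epsilon_j\beta_j$.

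Since $(n+1)-(m-1)=6$, the summand has period $2\pi\mathrm i$. Its multiplier under $\beta\mapsto\beta+\log q$ is
$$(qe^{2\beta})^{-3}(qe^{2\beta})^{2}=(qe^{2\beta})^{-1}.$$
The same holds for $\epsilon_m=-1$, by reflection.

The right side is symmetric in $\beta_j$ and $\beta_m$, and has at most a simple pole along $\beta_m=\beta_j$. It therefore has no pole there. Evenness and quasi-periodicity remove the poles at $\beta=-\beta_j$ and at all translates of these points. Thus $\sigma(2\beta)$ times the right side is odd and holomorphic. By (D), the right side lies in $V_1$.

Now set $\beta_m=t_n$. On the left, the term $l=n$ vanishes, and the factors $\sigma(t_n\pm t_l)$ cancel in the other terms. On the right, the terms with $\epsilon_m=-1$ vanish. In the remaining terms, the factors
$$\sigma(2t_n),\qquad \prod_{i<n}\sigma(t_i+t_n),\qquad \prod_{j<m}\sigma(t_n+\epsilon_j\beta_j)$$
cancel. What remains is (23) for $m-1$, so the two sides agree at $\beta_m=t_n$.

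By symmetry they also agree at $\beta_m=t_{n-1}$. By (7), two generic values determine an element of $V_1$. ∎

From (3) and (8),
$$
R=\frac1X\sum_{l=1}^{N+2}\frac{G(t_l)}{\prod_{i\ne l}\sigma(t_i\pm t_l)}.\tag{24}
$$
The particular $b_j$ of Section 2 satisfy $b_j^2\notin q^{\mathbb Z}$ and $b_jb_k,\,b_j/b_k\notin q^{\mathbb Z}$ for $j\ne k$. So the constant denominators in (a) are nonzero, and by (8) so are those in (b).

**Proof of (a).** Insert (9) in (24) and apply Lemma 7 with $m=N-2$. We have
$$\prod_{i<l}\theta(x_ix_l)=X^{(N+1)/2}\prod_{i<l}\sigma(t_i+t_l).$$
So $f$ is $2\gamma_NX^{(N-1)/2}$ times the sum over $\epsilon$ in (23). Rewriting each $\sigma$ in that sum as a $\theta$ produces the factor
$$
(X/B_\epsilon)^{-1/2}\cdot X^{-(N-2)/2}B_\epsilon^{-(N+2)/2}\cdot B_\epsilon^{(N-1)/2}=X^{-(N-1)/2}B_\epsilon^{-1}.
$$
This proves (a).

**Proof of (b).** Treat $s_i$ and $v_j$ first as free variables. In (23), put $t_i=\varepsilon s_i$ and $\beta_j=\varepsilon v_j$. Each term on either side has five more $\sigma$-factors in its denominator than in its numerator. Comparing coefficients of $\varepsilon^{-5}$ shows that (23) remains true with $\sigma(x)$ replaced by $x$.

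Multiply this rational identity by $s_n^2/2$ and let $s_n\to\infty$. In the remaining $m+3$ variables $s_i$, we obtain
$$
\sum_{l}\frac{s_l\prod_j(v_j^2-s_l^2)}{\prod_{i\ne l}(s_i^2-s_l^2)}
=\frac{-1}{\prod_{i<l}(s_i+s_l)}\sum_{\epsilon\in\{1,-1\}^m}\frac{\prod_{i,j}(s_i+\epsilon_jv_j)}{\prod_{j\le k}(\epsilon_jv_j+\epsilon_kv_k)}.\tag{25}
$$

For odd $N$, take $m=N-1$, $s_i=s(t_i)$ and $v_j=s(\beta_j)$. By (8), (9) and (24), the function $R$ equals
$$-\frac{\gamma_N\tau(0)^4\prod_j\tau(\beta_j)^2}{X\prod_i\tau(t_i)^2}$$
times the left side of (25). This proves (b).

**Proof of (c).** Both $f$ and the coefficients in (2) differ from $R$ by theta products, so it suffices to treat $R$.

The leading homogeneous part of a theta product at the origin is a constant times a product of linear forms and their reciprocals. Call such a rational function *split*. By (24), the leading part of $R$ is a nonzero constant times $\rho_{N+2}$, provided $\rho_{N+2}\neq 0$, where
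$$\rho_n(t_1,\dots,t_n)=\sum_{l=1}^n\frac{t_l}{\prod_{i\ne l}(t_i^2-t_l^2)}.$$
For $n=5$, the bialternant formula for the Schur polynomial of shape $(2,1)$ gives
$$
\rho_5=\frac{\det(1,t_i^2,t_i^4,t_i^6,t_i)_{i=1}^5}{\prod_{i<l}(t_l^2-t_i^2)}
=-\frac{\big(\sum_i t_i\big)^3-\sum_i t_i^3}{3\prod_{i<l}(t_i+t_l)}.
$$
The cubic in the numerator defines a hypersurface in $\mathbb P^4$. Its singular points satisfy $t_1^2=\dots=t_5^2$, so there are finitely many. A reducible cubic hypersurface in $\mathbb P^4$ has a singular locus of dimension at least two. Hence this cubic is irreducible, and $\rho_5$ is not split.

For $n\ge6$ we have $\lim_{t_n\to\infty}t_n^2\rho_n=\rho_{n-1}$. The leading coefficient in $t_n$ of a split function is again split. By induction, $\rho_n$ is nonzero and not split for every $n\ge5$. Therefore $R$ is not a theta product for any $N\ge3$. ∎
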